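\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\evc}{\mathit{evc}}
\newcommand{\mvc}{\mathit{mvc}}
\newcommand{\K}{\mathcal{K}}

\title{The Eternal Vertex Cover Problem is $\mathrm{EXPTIME}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Guards stand on the vertices of a graph while an adversary attacks one edge
after another. After each attack every guard may step to a neighbouring vertex,
and some guard has to cross the attacked edge. Can $k$ guards keep this up
forever? This is the \emph{\textbf{Eternal Vertex Cover Problem}}
(\textsc{evc}).

The problem is known to be $\mathrm{NP}$-hard and has been stated to lie in
$\mathrm{PSPACE}$, with membership in $\mathrm{NP}$ left open. We prove that it
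is $\EXP$-complete, even when $k$ is the vertex cover number of the graph. We
also prove that the m-Eternal Domination Problem, in which vertices are attacked
instead of edges, is $\EXP$-complete, even when $k$ is the domination number.
\end{abstract}

\section{Introduction}

Graph protection asks how many mobile guards are needed to answer an unending
sequence of attacks on a network. Since the work of Burger et
al.~\cite{Burger}, many models have been studied; see~\cite{Survey} for a
survey. In two of the main ones, all guards may move at once. In
\emph{m-eternal domination}, due to Goddard, Hedetniemi and
Hedetniemi~\cite{Goddard}, a guard must reach the attacked vertex. In
\emph{eternal vertex cover}, due to Klostermeyer and Mynhardt~\cite{KM}, a guard
must cross the attacked edge.

In this work, we determine the complexity of both problems. Fomin et
al.~\cite{Fomin} showed in 2010 that \textsc{evc} is $\mathrm{NP}$-hard and
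solvable in exponential time. The problem has been stated to lie in
$\mathrm{PSPACE}$, and its membership in $\mathrm{NP}$ is a recurring open
question (see, e.g.,~\cite{Babu}). The m-eternal domination problem is also
$\mathrm{NP}$-hard, and its membership in $\mathrm{PSPACE}$ has remained open
(see, e.g.,~\cite{Blazej}). To our knowledge, neither problem was known to be
$\mathrm{PSPACE}$-hard. Our main result is that both are $\EXP$-complete. Hence
neither lies in $\mathrm{P}$, and neither lies in $\mathrm{PSPACE}$ unless
$\mathrm{PSPACE}=\EXP$.

Hardness holds even for deciding whether a minimum vertex cover provides enough
guards. The graphs with this property have been characterised in special cases,
such as locally connected graphs~\cite{Babu} and bipartite graphs~\cite{Misra}.
Our result rules out a general characterisation with polynomial-size
certificates, unless $\mathrm{NP}=\EXP$. The closest earlier hardness result is
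due to Virgile~\cite{Virgile} and concerns the model in which a single guard
moves at a time. That model is $\EXP$-complete if the starting position is
prescribed or the graph is directed. Here the graph is undirected and the guards
choose where to start. Related classifications are known for Cops and
Robbers~\cite{Kinnersley} and for Hunters and Rabbit~\cite{Hunters}.

Our approach comes from Ho and Ouaknine's proof that cyclic routing of one UAV
is $\mathrm{PSPACE}$-complete~\cite{HO}, by reduction from Orlin's
\textsc{periodic sat}~\cite{Orlin}. In their construction a budget with no slack
forces every solution into rounds. Each round spells out an assignment and runs
through a series of consistency gadgets, which compare it with the previous
round. (Periodic satisfiability was recently also used for pinwheel
scheduling~\cite{Pinwheel}.) We replace the budget of time by a budget of
guards, and let the adversary choose which constraints apply to the next round.

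The obstacle is that guards appear to have no memory. It follows from Hall's
theorem that \emph{any} two minimum vertex covers are one move apart, so only
the attacked edge restricts the defender. We therefore arrange the graph as a
ring, in which certain attacks force a flow of guards all the way around. On its
way this flow meets every consistency gadget, and it can pass only if the new
round agrees with the old one. Membership in $\EXP$ is recalled in the next
section. Section~\ref{sec:evc} treats \textsc{evc}, and Section~\ref{sec:dom}
treats m-eternal domination.

\section{Preliminaries}

\subsection{Scenario}

Graphs are finite, simple and undirected. A \emph{\textbf{configuration}} is a
placement of $k$ guards on the vertices of a graph $G$. A vertex is
\emph{guarded} or \emph{empty} accordingly. In a \emph{\textbf{move}}, each guard
either stays put or crosses one edge, all at the same time. Every move can be
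reversed. A non-empty family $\K$ of configurations is
\begin{itemize}
\item an \emph{\textbf{edge defence}} if, for each $K\in\K$ and each edge $e$,
there is a move from $K$ to a member of $\K$ in which some guard crosses $e$;
\item a \emph{\textbf{vertex defence}} if, for each $K\in\K$ and each vertex $v$,
there is a move from $K$ to a member of $\K$ in which $v$ is guarded.
\end{itemize}
Write $\evc(G)$ and $\gamma_m^\infty(G)$ for the least $k$ that admits an edge
defence and a vertex defence, respectively. Members of an edge defence are
vertex covers, and members of a vertex defence are dominating sets. Thus
$\evc(G)$ is at least the vertex cover number $\mvc(G)$, and
$\gamma_m^\infty(G)$ is at least the domination number $\gamma(G)$.

\begin{definition}[The \textsc{evc} and m-Eternal Domination Problems]
Given $G$ and $k$, decide whether $\evc(G)\le k$, respectively whether
$\gamma_m^\infty(G)\le k$.
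\end{definition}

Some authors allow several guards on one vertex and others do not. Our results
hold under both conventions, as our instances have no guard to spare.

\subsection{Solving the Games in Exponential Time}\label{subsec:membership}

We recall the standard argument (cf.~\cite{Fomin}). One guard on every vertex
always suffices, so we may assume $k\le|V|$. There are then at most $4^{|V|}$
configurations. Whether one configuration answers a given attack on another is a
bipartite matching question. Start with all configurations, and repeatedly
delete any in which some attack has no answer among those remaining. A defence
exists iff something survives. Both problems are therefore in $\EXP$, and so are
the questions whether $\evc(G)=\mvc(G)$ and whether
$\gamma_m^\infty(G)=\gamma(G)$.

\subsection{The \textsc{periodic game} Problem}

We use a two-player form of \textsc{periodic sat} in which the constraints are
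laid out along a path. Fix a set of six \emph{\textbf{phases}} $\Phi=A\cup B$,
where $A=\{a_0,a_1\}$ and $B=\{b_0,b_1,b_2,b_3\}$, with the \emph{\textbf{arcs}}
\[
a_0\to b_j\to a_1\quad(j=0,1,2),\qquad a_1\to b_3\to a_0 .
\]
This digraph is strongly connected, and every arc joins $A$ and $B$. An instance
consists of the following data, where $n\ge2$:
\begin{itemize}
\item finite sets $\Lambda_0,\dots,\Lambda_n$ of \emph{labels}, each label having
a phase;
\item for $1\le i\le n$, a relation $R_i\subseteq\Lambda_{i-1}\times\Lambda_i$
that relates only labels of equal phase;
\item on each $\Lambda_i$, a symmetric \emph{conflict} relation that relates only
labels with phase in $A$ to labels with phase in $B$.
\end{itemize}
We require that $\Lambda_0=\Lambda_n=\Phi$, each phase being its own phase, and
that these two sets have no conflicts. We also require that no label of phase
$a_0$ conflicts with a label of phase $b_2$.

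A \emph{\textbf{row}} is a sequence $x=(x_0,\dots,x_n)$ with
$(x_{i-1},x_i)\in R_i$ for all $i$. All its labels have the same phase, called
the phase of $x$. Rows $x$ and $y$ are \emph{\textbf{consistent}} if $x_i$ does
not conflict with $y_i$ for any $i$. A \emph{\textbf{solution}} is a non-empty
set $W$ of rows such that, for every $x\in W$ of phase $c$ and every arc $(c,d)$,
some $y\in W$ of phase $d$ is consistent with $x$. By strong connectivity, a
solution contains rows of all six phases.

\begin{definition}[The \textsc{periodic game} Problem]
Given an instance as above, decide whether it has a solution.
\end{definition}

\begin{proposition}\label{prop:game}
The \textsc{periodic game} Problem is $\EXP$-hard.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:game}.
\end{proof}

\section{$\EXP$-Hardness of Eternal Vertex Cover}\label{sec:evc}

Fix an instance of \textsc{periodic game}. We build, in polynomial time, a graph
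$G$ such that the instance has a solution iff $\evc(G)=\mvc(G)$.

The graph is a ring of \emph{cells} separated by \emph{gates}. In a minimum
vertex cover each cell holds a fixed number of guards, and their placement
encodes a state of the cell. The gates are the consistency gadgets: whether a
guard can pass a gate depends on the old state behind it and the new state ahead
of it. For each arc there is a \emph{trigger} vertex. Attacking it at the right
time changes the phase and forces guards through all the gates.

\subsection{The Construction}

Let $N=n+3$. Cells and gates are indexed modulo $N$, and gate $i$ lies between
cell $i$ and cell $i+1$. The direction from $i$ to $i+1$ is called
\emph{forwards}.

\subsubsection{Labels and States}
Gate $i$ carries a partially ordered set $\Lambda_i$. The sets
$\Lambda_0,\dots,\Lambda_n$ are given. Two more are formed from phases and arcs,
the phase of an arc $(c,d)$ being its head $d$. In the following table, $a$
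ranges over $A$ and $b$ over $B$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Gate & Labels & Strict inequalities\\
\hline
$0\le i\le n$ & $\Lambda_i$ & $x<y$ if $x,y$ conflict and $x$ has phase in $A$\\
$n+1$ & $A$ and all arcs $(a,b)$ & $(a,b)<a$\\
$n+2$ & $B$ and all arcs $(b,a)$ & $b<(b,a)$\\
\hline
\end{tabular}
\end{center}
No label is both above and below another label, so these are partial orders.
Note that
\begin{equation}\label{eq:order}
\text{if $x<y$, then the phase of $x$ is in }
\begin{cases}
A &\text{at gates } 0,\dots,n,\\
B &\text{at gates } n+1,\ n+2,
\end{cases}
\end{equation}
and the phase of $y$ is in the other set.

The \emph{ordinary states} of cell $i$ are pairs in
$\Lambda_{i-1}\times\Lambda_i$. For $1\le i\le n$ they are the pairs in $R_i$.
For $i\in\{n+1,n+2,0\}$ they are all pairs of labels of equal phase. Every
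ordinary state thus has a phase. In particular, cell $n+2$ has one ordinary state
for each arc, namely $((a,b),b)$ or $(a,(b,a))$. Each cell also has one
\emph{rest state}.

\subsubsection{Gates}
Gate $i$ consists of pairwise disjoint edges $pq$, called \emph{links}, with $p$
in cell $i$ and $q$ in cell $i+1$. The ends of links are called \emph{ports}, and
no port belongs to two links. We specify which ports each state of a cell leaves
empty.

Let $\mathcal U_i$ consist of the sets $\{y:y\ge x\}$ and $\{y:y\nleq x\}$, for
$x\in\Lambda_i$. All of them are upward closed. There is a link $p_Uq_U$ for each
$U\in\mathcal U_i$, and
\begin{itemize}
\item an ordinary state $(\cdot,x)$ of cell $i$ leaves $p_U$ empty iff
$x\notin U$;
\item an ordinary state $(y,\cdot)$ of cell $i+1$ leaves $q_U$ empty iff
$y\in U$.
\end{itemize}
The \emph{\textbf{trigger}} of an arc $(a,b)$ is the port $q_U$ of gate $n+1$
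with $U=\Lambda_{n+1}\setminus\{(a,b)\}$. The trigger of an arc $(b,a)$ is the
port $p_U$ of gate $n+2$ with $U=\{(b,a)\}$. All triggers lie in cell $n+2$. Rest
states leave the triggers empty and guard all other ports $p_U$ and $q_U$. Hence
the trigger of an arc is guarded only in the state of cell $n+2$ that belongs to
this arc.

Each gate has two further links, $p^+q^+$ and $p^-q^-$. The ports $p^+$ and $q^-$
are empty in the rest state only. The ports $q^+$ and $p^-$ are empty in the
ordinary states only.

\subsubsection{Cells}
Let $t\ge 2$ exceed the number of ports in every cell. For each state $s$ of a
cell, let $I_s$ consist of the ports that $s$ leaves empty, padded to size $t$
with new vertices \emph{private} to $s$. The vertices of the cell are its ports,
the private vertices of its states, and $t+3$ \emph{hubs}, which lie in no $I_s$.
Two vertices of the cell are adjacent unless they lie in a common $I_s$. Let
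$C_s$ be the complement of $I_s$ in the cell.

The cells and links together form $G$. Its size is polynomial in that of the
instance. We shall prove the following.

\begin{proposition}\label{prop:iff}
The instance has a solution iff $\evc(G)=\mvc(G)$.
\end{proposition}

\subsection{The Proof of Proposition~\ref{prop:iff}}

We first describe the minimum vertex covers of $G$ and the moves between them.

\begin{proposition}\label{prop:cell}
Each cell has the following properties.
\begin{enumerate}[(i)]
\item Its maximum independent sets are exactly the sets $I_s$.
\item Let $s,s'$ be states, and let $P\subseteq C_s$ and $Q\subseteq C_{s'}$ have
equal size, each omitting at most one vertex. Then guards on $P$ can reach $Q$ in
one move inside the cell.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:cell}.
\end{proof}

A \emph{\textbf{profile}} is a choice of one state per cell such that no link has
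two empty ends. Choosing the rest state everywhere gives the \emph{rest profile}.
By Proposition~\ref{prop:cell}(i), it follows that $\mvc(G)=|V|-Nt$ and that the
minimum vertex covers are exactly the unions of the sets $C_s$ over a profile. We
identify profiles with these covers.

The links $p^+q^+$ and $p^-q^-$ prevent a resting cell from being next to an
ordinary one. So in every other profile $S$ all states are ordinary, and we call
$S$ \emph{ordinary}. Gate $i$ then sees two labels: the second label $\ell_i(S)$
of cell $i$, and the first label $r_i(S)$ of cell $i+1$. The links of gate $i$
are covered iff every $U\in\mathcal U_i$ containing $r_i(S)$ contains
$\ell_i(S)$, that is, iff
\begin{equation}\label{eq:static}
r_i(S)\le \ell_i(S).
\end{equation}
Call $S$ \emph{\textbf{exact}} if equality holds at every gate. An exact profile
amounts to a row $(\ell_0(S),\dots,\ell_n(S))$ together with an arc into the
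phase of this row. Every such pair occurs.

Let $S$ and $S'$ be profiles. A gate is \emph{open forwards} from $S$ to $S'$ if
it has a link $pq$ with $p$ guarded in $S$ and $q$ guarded in $S'$. It is
\emph{open backwards} if it has a link $pq$ with $q$ guarded in $S$ and $p$
guarded in $S'$. In a move from $S$ to $S'$, a guard can pass a gate only in an
open direction.

\begin{proposition}\label{prop:open}
If exactly one of $S,S'$ is the rest profile, then every gate is open in both
directions. If both are ordinary, then gate $i$ is open forwards iff
$\ell_i(S)\nleq r_i(S')$, and open backwards iff $\ell_i(S')\nleq r_i(S)$.
\end{proposition}
\begin{proof}
In the first case, one of $p^+q^+$ and $p^-q^-$ serves for each direction. In the
second case neither serves, because $q^+$ and $p^-$ are empty in both profiles.
The link $p_Uq_U$ serves forwards iff $\ell_i(S)\in U$ and $r_i(S')\notin U$.
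Since each $U$ is upward closed and $\{y:y\ge\ell_i(S)\}\in\mathcal U_i$, such a
$U$ exists iff $\ell_i(S)\nleq r_i(S')$. For the backward direction, exchange $S$
and $S'$.
\end{proof}

\subsubsection{From a Solution to a Defence}
Let $W$ be a solution. Let $\K$ consist of the rest profile and all exact
profiles whose row is in $W$. As $W$ has rows of every phase, each trigger is
guarded in some exact member of $\K$.

Suppose that the edge $uv$ is attacked in $S\in\K$. If both ends are guarded, the
two guards swap places. Otherwise let $v$ be the empty end. We choose a profile
$S'\in\K$ that guards $v$, as follows.
\begin{enumerate}[(a)]
\item If $S$ is the rest profile, take an exact $S'$ that guards $v$. If $S$ is
exact and $v$ is not a trigger, take the rest profile. Both choices are possible,
since only triggers are empty in both a rest state and an ordinary state.
\item If $S$ is exact, $v$ is the trigger of $(c,d)$, and the phase of $S$ is not
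$c$, take any $S'$ that guards $v$. It is exact.
\item If $S$ is exact, $v$ is the trigger of $(c,d)$, and the phase of $S$ is
$c$, take a row of $W$ of phase $d$ consistent with the row of $S$. Let $S'$ be
given by this row and the arc $(c,d)$.
\end{enumerate}
If $uv$ lies inside a cell, send the guard from $u$ to $v$. Complete the move by
Proposition~\ref{prop:cell}(ii), omitting $u$ from $P$ and $v$ from $Q$ in this
cell, and omitting nothing in the other cells. From now on, let $uv$ be a link.

In cases (a) and (b), the gate of $uv$ is also open in the direction opposite to
$u\to v$. In case (a) this is Proposition~\ref{prop:open}. In case (b) with
$(c,d)=(a,b)$, the attack points forwards through gate $n+1$. The label
$r_{n+1}(S)$ is not $(a,b)$, as $v$ is empty, and it is not $a$. Hence
$\ell_{n+1}(S')=(a,b)\nleq r_{n+1}(S)$, and the gate is open backwards. If
$(c,d)=(b,a)$, the attack points backwards through gate $n+2$. The label
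$\ell_{n+2}(S)$ is neither $(b,a)$ nor $b$, so the gate is open forwards. Now
send one guard from $u$ to $v$, and another through the gate in the opposite
direction. Each of the two adjacent cells loses one guard and gains one, and
Proposition~\ref{prop:cell}(ii) completes the move.

In case (c), one of $S,S'$ has its phase in $A$ and the other in $B$. At no gate
is the label of the former less than or equal to the label of the latter. For
gates $0,\dots,n$ this holds because the rows are consistent, and for the other
two gates it follows from~\eqref{eq:order}. By Proposition~\ref{prop:open}, every
gate is open forwards if $c\in A$, and backwards if $c\in B$. In either case this
is the direction of $u\to v$. Send one guard through every gate in this
direction, using the link $uv$ at its own gate. Every cell loses one guard and
gains one, and Proposition~\ref{prop:cell}(ii) again completes the move. Thus
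$\K$ is an edge defence with $\mvc(G)$ guards.

\subsubsection{From a Defence to a Solution}
Let $\K$ be an edge defence with $\mvc(G)$ guards. Its members are profiles, but
they need not be exact. We show that the attacker can reach an exact profile and
keep the play among exact profiles.

\begin{proposition}\label{prop:trigger}
Let $S$ be a profile.
\begin{enumerate}[(i)]
\item If $S$ guards the trigger of $(a,b)$, then cell $0$ has phase $b$ and
$\ell_{n+1}(S)\in\{(a,b),a\}$. If $\ell_{n+1}(S)=(a,b)$, then $S$ is exact.
\item If $S$ guards the trigger of $(b,a)$, then cell $n+1$ has phase $a$ and
$r_{n+2}(S)\in\{(b,a),b\}$. If $r_{n+2}(S)=(b,a)$, then $S$ is exact.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), cell $n+2$ is in state $((a,b),b)$. By~\eqref{eq:static} we have
$r_{n+2}(S)\le b$, hence $r_{n+2}(S)=b$, and also $\ell_{n+1}(S)\ge(a,b)$. This
gives the first claim. In (ii), cell $n+2$ is in state $(a,(b,a))$.
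By~\eqref{eq:static} we have $\ell_{n+1}(S)\ge a$, hence $\ell_{n+1}(S)=a$, and
also $r_{n+2}(S)\le(b,a)$. This again gives the first claim.

Under the extra hypothesis of either part, equality holds in~\eqref{eq:static} at
gates $n+1$ and $n+2$, so cells $0$ and $n+1$ have the same phase. Walk forwards
from cell $0$ to cell $n+1$. By~\eqref{eq:order}, a gate with strict inequality
changes the phase from $B$ to $A$, and no gate on this walk changes it back. So
there is no such gate.
\end{proof}

\begin{proposition}\label{prop:start}
$\K$ contains an exact profile.
\end{proposition}
\begin{proof}
Some $S\in\K$ guards the trigger of $(a_0,b_2)$: if a member does not, attack the
link of this trigger. Suppose that $S$ is not exact. By
Proposition~\ref{prop:trigger}(i), cell $0$ has phase $b_2$ and cell $n+1$ has
phase $a_0$. The phase changes only once among gates $0,\dots,n$, so at one of
them a label of phase $a_0$ lies below a label of phase $b_2$. But such labels
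never conflict.
\end{proof}

\begin{proposition}\label{prop:round}
Let $S$ be an exact profile of phase $c$, and let $(c,d)$ be an arc. Suppose that
a move from $S$ to a profile $S'$ takes a guard across the link of the trigger of
$(c,d)$. Then $S'$ is exact, has phase $d$, and its row is consistent with that
of $S$.
\end{proposition}
\begin{proof}
The trigger is empty in $S$, so the guard moves onto it, and $S'$ guards it. Each
cell has the same number of guards before and after the move. Consequently, the
number of guards passing forwards minus the number passing backwards is the same
at every gate. Call this number $F$.

Let $(c,d)=(a,b)$. One guard passes gate $n+1$ forwards. By
Proposition~\ref{prop:trigger}(i) we have $\ell_{n+1}(S')\le a=r_{n+1}(S)$, so
this gate is not open backwards. Hence $F\ge1$, and every gate is open forwards:
\[
\ell_i(S)\nleq r_i(S')\quad\text{for all } i .
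\]
At gate $n$, where labels are phases, this gives $r_n(S')\neq a$. So cell $n+1$
does not have phase $a$ in $S'$, and Proposition~\ref{prop:trigger}(i) shows that
$S'$ is exact, of phase $b$. For $0\le i\le n$, the displayed condition now says
that the $i$th labels of the two rows do not conflict.

Let $(c,d)=(b,a)$. One guard passes gate $n+2$ backwards. By
Proposition~\ref{prop:trigger}(ii) we have $\ell_{n+2}(S)=b\le r_{n+2}(S')$, so
this gate is not open forwards. Hence $F\le-1$, and $\ell_i(S')\nleq r_i(S)$ for
all $i$. At gate $0$ this gives $\ell_0(S')\ne b$. So cell $0$ does not have
phase $b$ in $S'$, and Proposition~\ref{prop:trigger}(ii) shows that $S'$ is
exact, of phase $a$. Consistency follows as before.
\end{proof}

By Propositions~\ref{prop:start} and~\ref{prop:round}, the rows of the exact
members of $\K$ form a solution. This proves Proposition~\ref{prop:iff}. Since
the reduction can also output $k=\mvc(G)=|V|-Nt$, Proposition~\ref{prop:game} and
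Section~\ref{subsec:membership} give our main result.

\begin{theorem}
The \textsc{evc} Problem is $\EXP$-complete. So is the problem of deciding
whether $\evc(G)=\mvc(G)$.
\end{theorem}

\section{$\EXP$-Hardness of m-Eternal Domination}\label{sec:dom}

We again start from an instance of \textsc{periodic game}. This time each label
of a row is held by one guard, and the edges available to that guard enforce
consistency. An attack on a vertex cannot dictate the route of the responding
guard, so the attacker can also demand phases against the direction of the arcs.
We give the defender \emph{wildcard} rows with which to answer such demands. Two
\emph{flag} rows keep her from using wildcards forever.

\subsection{The Construction}

\subsubsection{Wildcards and Flags}
Add a new phase $\rho$, and let $\Lambda_0^+=\Phi\cup\{\rho\}$. For
$1\le i\le n$, obtain $\Lambda_i^+$ from $\Lambda_i$ by adding a label $\star_c$
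of phase $c$ for each $c\in\Phi$, and labels $f_0,f_1$ of phase $\rho$. Extend
the relations $R_i$ to relations $R_i^+$ by adding the consecutive pairs of the
sequences
\[
(c,\star_c,\dots,\star_c)\quad(c\in\Phi),\qquad
(\rho,f_j,\dots,f_j)\quad(j=0,1).
\]
These wildcard rows and flag rows are the only new rows. We call the old rows and
labels \emph{original}. For $1\le i\le n$, keep the old conflicts and add the
following ones:
\begin{itemize}
\item an original label of phase $c$ conflicts with $\star_d$ whenever $(c,d)$ is
an arc;
\item $f_j$ conflicts with $\star_{a_j}$, for $j=0,1$.
\end{itemize}

\subsubsection{The Graph}
The graph $H$ has cells $0,\dots,n+1$. Cell $i$ contains an \emph{anchor}
$\alpha_i$ and a \emph{parking vertex} $\pi_i$. For $i\le n$, it also contains
the labels in $\Lambda_i^+$, these sets being taken as disjoint. Cell $0$
contains in addition a \emph{test} $\tau_{i,x}$ for each $1\le i\le n$ and
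$x\in\Lambda_{i-1}^+$. The edges are as follows.
\begin{enumerate}
\item Each anchor is adjacent to all other vertices of its cell.
\item Each parking vertex is adjacent to every other vertex that is neither an
anchor nor a test.
\item The tests, together with $\pi_0$, form a clique.
\item The test $\tau_{i,x}$ is adjacent to all of
$\Lambda_{i-1}^+\setminus\{x\}$, and to each $y\in\Lambda_i^+$ with
$(x,y)\in R_i^+$.
\item For $1\le i\le n$, two labels in $\Lambda_i^+$ are adjacent iff they have
different phases and do not conflict.
\end{enumerate}
In particular, $\Lambda_0^+$ is an independent set.

\begin{proposition}\label{prop:iffdom}
We have $\gamma(H)=n+2$. The instance has a solution iff
$\gamma_m^\infty(H)=n+2$.
\end{proposition}

\subsection{The Proof of Proposition~\ref{prop:iffdom}}

The closed neighbourhood of $\alpha_i$ is cell $i$, so every dominating set meets
every cell. For a row $x$, and for a vertex $v\notin\Lambda_0^+$, let
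\[
K(x)=\{x_0,\dots,x_n,\pi_{n+1}\},\qquad
D(v)=\{v\}\cup\{\pi_j: v\text{ is not in cell }j\}.
\]
Each of these sets has one vertex per cell, so it dominates the anchors. Each
contains a parking vertex, so only the tests remain to be dominated. In $K(x)$,
the test $\tau_{i,z}$ is dominated by $x_{i-1}$ if $z\ne x_{i-1}$, and by $x_i$
otherwise. In $D(v)$, the vertex chosen in cell $0$ is $\alpha_0$, $\pi_0$ or a
test, and it dominates all tests. Hence these sets are dominating and
$\gamma(H)=n+2$. A dominating configuration of $n+2$ guards has exactly one guard
in each cell.

\begin{proposition}\label{prop:rigid}
A dominating configuration of $n+2$ guards that contains $c\in\Lambda_0^+$ is
$K(x)$ for some row $x$ of phase $c$.
\end{proposition}
\begin{proof}
Put $x_0=c$. Suppose that the guards of cells $0,\dots,i-1$ are on labels
$x_0,\dots,x_{i-1}$, where $i\le n$. None of them dominates $\tau_{i,x_{i-1}}$.
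So the guard of cell $i$ is on a label $x_i$ with $(x_{i-1},x_i)\in R_i^+$. By
induction we obtain a row $x$. None of its labels dominates the other vertices of
$\Lambda_0^+$, so the last guard is on $\pi_{n+1}$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $x,y$ be rows of different phases. There is a move from $K(x)$ to $K(y)$ iff
$x$ and $y$ are consistent.
\end{proposition}
\begin{proof}
The only vertex of $K(x)$ equal or adjacent to $y_0$ is $\pi_{n+1}$, so in any
such move this guard goes to $y_0$. For $1\le i\le n$, the only other guard that
could reach $y_i$ is the one on $x_i$. Hence $x_i$ and $y_i$ are adjacent and do
not conflict. Conversely, if the rows are consistent, move $\pi_{n+1}$ to $y_0$,
move $x_0$ to $\pi_{n+1}$, and move $x_i$ to $y_i$ for $1\le i\le n$.
\end{proof}

\begin{proposition}\label{prop:park}
Let $K$ be a dominating configuration of $n+2$ guards, and let
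$v\notin\Lambda_0^+$. There is a move from $K$ to $D(v)$, and hence also from
$D(v)$ to $K$.
\end{proposition}
\begin{proof}
Let $g$ be the guarded vertex in the cell of $v$. If $g$ is equal or adjacent to
$v$, send its guard to $v$. Otherwise $g$ is neither an anchor nor a test, and
$v$ is dominated by a guard in some other cell $j$. Send that guard to $v$, and
the guard on $g$ to $\pi_j$. In both cases, every remaining guard goes to the
parking vertex of its own cell.
\end{proof}

Suppose that $W$ is a solution of the original instance. Let $W^+$ be $W$
together with all wildcard and flag rows. We claim that each $x\in W^+$ is
consistent with some member of $W^+$ of any other phase $d$. Let $c$ be the phase
of $x$.
\begin{itemize}
\item Let $x\in W$. If $(c,d)$ is an arc, use the definition of a solution. If
$d=\rho$, use either flag row. Otherwise use the wildcard row of phase $d$.
\item Let $x$ be a wildcard row. If $d=\rho$, use the flag $f_j$ for some $j$
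with $a_j\ne c$. Otherwise use the wildcard row of phase $d$.
\item Let $x$ be a flag row. Use any row of $W$ of phase $d$.
\end{itemize}
Now the sets $K(x)$ with $x\in W^+$, together with all the sets $D(v)$, form a
vertex defence. An attack on $v\notin\Lambda_0^+$ is answered by moving to
$D(v)$. An attack on an empty vertex $d\in\Lambda_0^+$ is answered by moving to
some $K(y)$ with $y\in W^+$ of phase $d$. From $K(x)$ this is possible by the
claim and Proposition~\ref{prop:step}. From $D(v)$ it is possible by
Proposition~\ref{prop:park}.

Conversely, let $\K$ be a vertex defence with $n+2$ guards. Some member contains
$\rho$. By Proposition~\ref{prop:rigid}, it is $K(x)$ for a flag row $x$, say
with flag $f_j$. Attack $a_j$. By Propositions~\ref{prop:rigid}
and~\ref{prop:step}, the answer is $K(y)$ for a row $y$ of phase $a_j$ consistent
with $x$. This row is not a wildcard row, so it is original. Thus the set $W$ of
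original rows $y$ with $K(y)\in\K$ is non-empty.

Let $y\in W$ have phase $c$, and let $(c,d)$ be an arc. By the same two
propositions, an attack on $d$ leads from $K(y)$ to some $K(y')\in\K$, where $y'$
has phase $d$ and is consistent with $y$. As $\star_d$ conflicts with the labels
of $y$, the row $y'$ is original. So $W$ is a solution, which proves
Proposition~\ref{prop:iffdom}. Together with Proposition~\ref{prop:game} and
Section~\ref{subsec:membership}, this gives our second result.

\begin{theorem}
The m-Eternal Domination Problem is $\EXP$-complete. So is the problem of
deciding whether $\gamma_m^\infty(G)=\gamma(G)$.
\end{theorem}

\section{Conclusion}

Eternal vertex cover and m-eternal domination are both $\EXP$-complete, already
when the number of guards equals the static lower bound. In each case the guards
can be made to carry a periodically specified computation from one attack to the
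next. Our methods leave the following questions open.

\begin{enumerate}
\item Is eternal domination $\EXP$-complete when only one guard moves at a time,
the graph is undirected, and the guards choose their starting position? Both of
our reductions rely on simultaneous moves.
\item Our graphs contain large cliques. Does hardness persist for planar graphs,
or for graphs of bounded degree?
\item On bipartite graphs, the equality $\evc(G)=\mvc(G)$ can be tested in
polynomial time~\cite{Misra}. Is \textsc{evc} still $\EXP$-complete on this class
when the number of guards is arbitrary?
\end{enumerate}

\appendix

\section{Proof of Proposition~\ref{prop:game}}\label{app:game}

By~\cite{CKS}, every language in $\EXP$ is accepted by an alternating Turing
machine in polynomial space. Fix such a one-tape machine $M$ and an input, and
let $m\ge 1$ be the space bound. We may assume that all computation paths halt
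and that each universal step offers exactly two transitions.

Define sets $\Delta_0$ and $\Delta_1$ of transitions. Of the two transitions of a
universal step, put one in each set. Put all existential transitions in both
sets. Give each accepting state an idle transition, which changes nothing and
belongs to both sets. Rejecting states have no transitions. Then $M$ accepts iff
there is a set $Y$ of reachable machine configurations such that
\begin{itemize}
\item[($*$)] $Y$ contains the initial configuration, and each $w\in Y$ has a
$\Delta_0$-successor and a $\Delta_1$-successor in $Y$.
\end{itemize}
Indeed, if $M$ accepts, let $Y$ be the set of reachable configurations from which
it accepts. Conversely, given ($*$), induction on the remaining running time
shows that $M$ accepts from every member of $Y$.

Write a machine configuration as a word $w_1\cdots w_m$ over the usual alphabet
$\Omega$, in which the scanned symbol also carries the state. Put
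$w_0=w_{m+1}=\#$, and call $(w_{i-1},w_i,w_{i+1})$ the $i$th \emph{window}, with
\emph{centre} $w_i$. For each transition $\theta$ there is a partial function
$g_\theta$ from windows to $\Omega$ with the following property. The transition
$\theta$ applies to a reachable configuration $w$ and yields $w'$ iff $g_\theta$
maps the $i$th window of $w$ to $w'_i$ for all $i$. (The function is undefined
when the centre is a scanned symbol to which $\theta$ does not apply.)

Let $n=m+1$. For $1\le i\le m$, a label in $\Lambda_i$ consists of a phase and a
possible $i$th window of a word in $\Omega^m$. If the phase is $b_j$ with
$j\in\{0,1\}$, the label also contains a transition from $\Delta_j$. If the phase
is $b_2$, the window must be the $i$th window of the initial configuration. The
relations $R_i$ require neighbouring labels to agree on the phase and, where both
have them, on the transition and on the overlap of their windows. A row therefore
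consists of a phase, a word in $\Omega^m$ and, in phases $b_0$ and $b_1$, a
transition. For $1\le i\le m$, conflicts are defined as follows.
\begin{itemize}
\item A label of phase $a_0$ conflicts with a label of phase $b_0$ or $b_1$
containing $\theta$, unless $g_\theta$ maps the window of the former to the
centre of the latter.
\item Labels of phases $a_0$ and $b_2$ never conflict.
\item For every other pair of phases in $A\times B$, two labels conflict iff
their centres differ.
\end{itemize}
This instance is computable in polynomial time. The arcs $(a_0,b_0)$ and
$(a_0,b_1)$ perform a step of $M$, the arc $(a_0,b_2)$ restarts $M$, and all other
arcs copy the word.

If $Y$ satisfies ($*$), then the rows whose word is in $Y$ form a solution.
Conversely, let $W$ be a solution, and let $Y$ be the set of reachable
configurations that are words of rows in $W$ of phase $a_0$. The set $W$ contains
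a row of phase $b_2$. Following $b_2\to a_1\to b_3\to a_0$ from it shows that $Y$
contains the initial configuration. Following
$a_0\to b_j\to a_1\to b_3\to a_0$ shows that each member of $Y$ has a
$\Delta_j$-successor in $Y$, for $j=0,1$. Hence ($*$) holds, and the instance has
a solution iff $M$ accepts.\qed

\section{Proof of Proposition~\ref{prop:cell}}\label{app:cell}

For (i), each $I_s$ is independent and has size $t\ge 2$. Consider any
independent set of the cell. If it contains a hub, it is a singleton. If it
contains a vertex private to $s$, it is a subset of $I_s$. Otherwise it consists
of ports and has fewer than $t$ elements.

For (ii), the complement of $Q$ in the cell has at most $t+1$ vertices. Hence
$|P\setminus Q|=|Q\setminus P|\le t+1$. At least $t+1$ hubs lie in $P\cap Q$. Pair
the vertices of $P\setminus Q$ with those of $Q\setminus P$, and give each pair
$(u,v)$ its own hub $h\in P\cap Q$. Hubs are adjacent to all other vertices of the
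cell. So the guard on $u$ can move to $h$ while the guard on $h$ moves to $v$. All
other guards stay where they are.\qed

\end{document}
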